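\documentclass[superscriptaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\nf}{\nu_{\mathrm{loss}}^{(\mathrm{free})}}
\newcommand{\nl}{\nu_{\mathrm{loss}}^{(\mathrm{trap})}}
\newcommand{\neff}{\nu_{\mathrm{eff}}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact generalised Einstein relations for charged particle transport via localised and delocalised states: Mobility, diffusion and fractional transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Boltzmann equation for charged particles that scatter, trap, detrap and recombine is solved in the long-time limit, for energy-dependent rates and any field strength, without a closure approximation. Exact generalised Einstein relations (GER) follow for both normal and fractional transport. The longitudinal relation involves the response of the mobility to temperature and recombination, and it extends to skewness and higher orders. No relation built from the traditional ingredients (mobility, its field derivative, temperatures and heat flux) can be exact for all rates. For fractional transport with power-law rates, however, an exact relation in terms of the field derivative is obtained. The solution also shows two effects that zeroth-order momentum transfer theory excludes: negative differential conductivity at equal scattering and detrapping temperatures, and negative absolute mobility, for suitable rates, whenever these temperatures differ.
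\end{abstract}

\maketitle

\section{Introduction}

In disordered semiconductors \cite{Scher} and in liquids such as neon \cite{Sakai}, a charge carrier alternates between free motion and residence in localised states. If the residence times are broadly distributed, transport becomes dispersive. A phase-space description of this motion was introduced by Philippa \textit{et al.} \cite{Philippa}. It was extended to include scattering and recombination, and solved for constant process rates, by Stokes \textit{et al.} \cite{S16}.

In Ref.~\cite{S17}, Stokes, Philippa, Cocks and White allowed the rates to depend on energy. Closing the balance equations with momentum transfer theory, they obtained the mobility, a criterion for negative differential conductivity (NDC), and generalised Einstein relations (GER) for normal and fractional transport. These results are exact for constant rates, but otherwise their error is uncontrolled. A later calculation of skewness \cite{S18} returned to constant rates and left the energy-dependent case open. More recently, exact stationary distributions and drift velocities were found for a one-dimensional particle that is reset to rest at a velocity-dependent rate \cite{Takeishi}.

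The position is similar for gases. The GER of Wannier \cite{Wannier} and Robson \cite{Robson}, and their refinements \cite{Skullerud,Waldman}, are approximations outside special cases such as a constant collision frequency. Exact nonequilibrium relations between mobility and diffusion are known for Langevin dynamics, but they contain an additional time correlation function \cite{Baiesi}. In this study we (i) solve the energy-dependent model of Ref.~\cite{S17} at long times, (ii) derive exact GER that involve only properties of spatially uniform states, and (iii) prove that no GER of the traditional form can be exact for all rates. To our knowledge, these are the first exact GER for this model with energy-dependent rates.

Our tools are established ones: integration along free flights \cite{Chambers}, renewal equations \cite{Scher}, differentiation of path weights \cite{Baiesi}, and the exchange of displacement for energy that is used in nonlocal electron kinetics \cite{Bernstein} and in fluctuation theorems \cite{Lebowitz}. The new observation is that a density gradient along the field is equivalent to a change in the model's own temperatures and recombination rates.

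Section~\ref{sec:model} defines the model and Sec.~\ref{sec:solution} solves it. Mobility and NDC are treated in Sec.~\ref{sec:mobility}, the GER in Sec.~\ref{sec:GER} and fractional transport in Sec.~\ref{sec:fractional}. Section~\ref{sec:conclusion} concludes. Two longer proofs are placed in the appendices.

\section{\label{sec:model}Phase-space model}

Consider particles of mass $m$, charge $e>0$ and energy $\epsilon=\frac12mv^2$ in a field $E>0$ along $z$, and put $\mathbf a=e\mathbf E/m$. We label collisions by $j=\rc$ and trapping/detrapping by $j=\rt$. The free particle distribution obeys \cite{S17}
\begin{equation}
\left(\frac{\partial}{\partial t}+\bv\cdot\frac{\partial}{\partial\br}+a\frac{\partial}{\partial v_z}+\nu(\epsilon)\right)f
=\tilde w_\rc\int\dd\bv\,\nu_\rc f+\tilde w_\rt\,\Phi(t)\ast\int\dd\bv\,\nu_\rt f,
\label{eq:boltzmann}
\end{equation}
where $\nu=\nu_\rc+\nu_\rt+\nf$ is the total rate of collisions, trapping and free particle recombination. The kernel $\Phi(t)=\exp(-\nl t)\phi(t)$ combines the trapping time distribution $\phi$ with recombination in traps. Particles are re-emitted with the distributions
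\begin{equation}
\tilde w_j=\frac{\nu_j(\epsilon)\ee^{-\beta_j\epsilon}}{Z_j(\beta_j)},\qquad
Z_j(\beta)=\int\dd\bv\,\nu_j\ee^{-\beta\epsilon},\qquad \beta_j=\frac1{\kB T_j}.
\end{equation}

We assume that the rates are nonnegative, measurable and bounded by a polynomial in $\epsilon$, that $Z_\rt>0$, and that $\nu_\infty\equiv\liminf_{\epsilon\to\infty}\nu>0$. If $\nu_\rc=0$, the collision terms are omitted. A trap-free gas with the Bhatnagar--Gross--Krook (BGK) operator \cite{BGK} is the case $\nu_\rc=0$, $\phi=\delta(t)$. Initially the particles are free, have finite phase-space moments of all orders, and have a nonzero probability of later being trapped.

As in Ref.~\cite{S16}, the flux drift velocity and diffusion tensor are
\begin{equation}
\mathbf W=K\mathbf E=\lim_{t\to\infty}\overline{\bv},\qquad
\mathbf D=\lim_{t\to\infty}\left(\overline{\br\bv}-\overline{\br}\;\overline{\bv}\right),
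\label{eq:definitions}
\end{equation}
where the bar averages over all particles that are free at time $t$. These are the coefficients in Fick's law, as one sees by taking its first spatial moment.

We will also need the response to a sticking probability $\eta_j$, the fraction of events of type $j$ that end in recombination:
\begin{equation}
\nu_j\to(1-\eta_j)\nu_j,\qquad \nf\to\nf+\sum_j\eta_j\nu_j .
\label{eq:sticking}
\end{equation}
This change stays within the model and leaves $\nu$ and $\tilde w_j$ unaltered. Derivatives with respect to $\eta_j$ are taken at $\eta_j=0$. Temperature derivatives are taken with the rate functions and $\phi$ fixed.

\section{\label{sec:solution}Solution in the hydrodynamic regime}

\subsection{Flights and excursions}

Integrating Eq.~\eqref{eq:boltzmann} along its characteristics expresses $f$ as a sum over sequences of free flights. After a Laplace transform, $t\to p$, one flight is described by
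\begin{equation}
(G_ph)(\bv)=\int_0^\infty\dd s\,h(\bv-\mathbf as)\exp\left[-ps-\int_0^s\dd s'\,\nu(\bv-\mathbf as')\right].
\label{eq:flight}
\end{equation}
An accelerated particle spends a time of at most $2v_0/a$ at speeds below $v_0$. Its survival probability is therefore $O(\ee^{-\mu s})$ for each $\mu<\nu_\infty$, uniformly in its initial velocity. Hence
\begin{equation}
P_{ij}(p)=\int\dd\bv\,\nu_i\,G_p\tilde w_j
\end{equation}
and all velocity moments of $G_p\tilde w_j$ are analytic for $\mathrm{Re}\,p>-\nu_\infty$. Flights launched nearly against the field can reach any energy, so $P_{ij}(0)>0$. Since $P_{\rc\rc}(0)+P_{\rt\rc}(0)\le1$, the number $p_0=\inf\{p>-\nu_\infty:P_{\rc\rc}(p)<1\}$ is negative.

We call the motion from a detrapping event until the next trapping or recombination an \textit{excursion}. Let $\theta$ be its age and $\br$ its displacement. For a quantity $Y$ that depends on the excursion so far, define
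\begin{equation}
\{Y\}_p=\int_0^\infty\dd\theta\,\ee^{-p\theta}\,\mathsf E[Y(\theta)],
\end{equation}
where $\mathsf E$ is the expectation and $Y$ is set to zero once the excursion ends. Throughout, $\psi(\bv)$ denotes a polynomially bounded function. Summing a geometric series in the number of collisions gives, for $\mathrm{Re}\,p>p_0$,
\begin{align}
\{\psi\}_p&=\int\dd\bv\,\psi\,G_p\left[\tilde w_\rt+\frac{P_{\rc\rt}}{1-P_{\rc\rc}}\tilde w_\rc\right],\label{eq:excursion}\\
P(p)\equiv\{\nu_\rt\}_p&=P_{\rt\rt}+\frac{P_{\rt\rc}P_{\rc\rt}}{1-P_{\rc\rc}}.\label{eq:P}
\end{align}
A full cycle from one detrapping event to the next has the transform $\Phi(p)P(p)$, which strictly decreases with real $p$.

\subsection{Long-time limit}

We consider two regimes, each with an exponent $\lambda>p_0$.

Transport is \textit{normal} if
\begin{equation}
\Phi(\lambda)P(\lambda)=1\label{eq:root}
\end{equation}
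has a real root near which the integral defining $\Phi(p)$ converges. We then put $\tau=-\Phi'(\lambda)/\Phi(\lambda)$. Without recombination, this holds with $\lambda=0$ whenever $\phi$ has an exponentially bounded tail.

Transport is \textit{fractional} if $P(\lambda)\le1$ at $\lambda=-\nl$, and $\phi(p)$ has a bounded analytic continuation to $|\arg p|\le3\pi/4$ with
\begin{equation}
1-\phi(p)\sim(\tau_0p)^\alpha\quad(p\to0),\qquad0<\alpha<1.\label{eq:tail}
\end{equation}
The heavy-tailed distribution of Refs.~\cite{Philippa,S17} qualifies, since its transform is $\int_0^1\dd x\,\alpha x^{\alpha-1}\nu_0x/(p+\nu_0x)$.

In either regime, $\av Y\equiv\{Y\}_\lambda/\{1\}_\lambda$ is a probability average, whose covariance we denote by $\cov$. Appendix~\ref{app:limit} proves that
\begin{equation}
\overline\psi\to\av\psi,\qquad
\overline{\br\psi}-\overline\br\;\overline\psi\to\cov(\psi,\br-\mathbf U\theta)
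\label{eq:limit}
\end{equation}
as $t\to\infty$, where $\mathbf U=U\hat{\mathbf z}$ and
\begin{equation}
U=\frac{\av{\nu_\rt z}}{\av{\nu_\rt(\theta+\tau)}}\quad\text{(normal)},\qquad U=0\quad\text{(fractional)}.
\label{eq:U}
\end{equation}
In particular, the limits \eqref{eq:definitions} exist and are independent of the initial condition.

\section{\label{sec:mobility}Mobility and mean energy: Negative mobility and NDC}

By Eq.~\eqref{eq:excursion}, the limiting velocity distribution is
\begin{equation}
F=\neff\,G_\lambda\left[\omega_\rc\tilde w_\rc+\omega_\rt\tilde w_\rt\right],\qquad
\frac{\omega_\rc}{\omega_\rt}=\frac{P_{\rc\rt}(\lambda)}{1-P_{\rc\rc}(\lambda)},\qquad\omega_\rc+\omega_\rt=1,
\label{eq:F}
\end{equation}
with $\neff$ fixed by normalisation. Integrating against $\nu_\rc$ and $\nu_\rt$ gives $\neff\omega_\rc=\av{\nu_\rc}$ and $\neff\omega_\rt=R\av{\nu_\rt}$, where $R=1/P(\lambda)$ is the ratio of detrapping to trapping. The exact mobility and mean energy are the quadratures
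\begin{equation}
K=\frac1E\int\dd\bv\,v_zF,\qquad\varepsilon=\int\dd\bv\,\epsilon F.
\label{eq:K}
\end{equation}
For constant rates, $\neff=\lambda+\nu=\nu_\rc+R\nu_\rt$ and $K=e/m\neff$, as in Ref.~\cite{S16}.

Zeroth-order momentum transfer theory predicts that $K$ is always positive and that NDC requires $T_\rc\ne T_\rt$ \cite{S17}. We now show that neither prediction holds in general. For the rest of this section there is no recombination, so that $P_{\rc j}(0)+P_{\rt j}(0)=1$, $P(0)=1$ and $\lambda=0$.

\subsection{\label{sec:negative}Negative absolute mobility}

Suppose first that $\beta_\rc=\beta_\rt=\beta$. Reversing the flight in Eq.~\eqref{eq:flight} shows that $\int\dd\bv\,gG_0h=\int\dd\bv\,hG_0g$ for isotropic $g,h\ge0$. Weighting each flight by $\ee^{-\beta eE\Delta z}=\ee^{-\beta\Delta\epsilon}$ therefore turns $P_{ij}(0)$ into $(Z_i/Z_j)P_{ji}(0)$, which leaves Eq.~\eqref{eq:P} unchanged. The displacement of a complete excursion thus obeys the fluctuation relation $\mathsf E\,\ee^{-\beta eEz}=1$. Since $\ee^{-x}>1-x$ for $x\neq0$, its mean $\{v_z\}_0$ is positive. Hence $K>0$ for all rates and fields.

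Now let $T_\rc\ne T_\rt$. Write $\nu_\rc=h/\chi$ and $\nu_\rt=h/(1-\chi)$, where $\chi(\epsilon)\in[\frac14,\frac34]$ is smooth with bounded derivative and, in fixed units,
\begin{equation}
h(\epsilon)=\delta+\min\{1,(\epsilon-\epsilon_1)^2\},\qquad\delta>0.
\end{equation}
As $E\to0$, dominated convergence allows $G_0$ to be replaced by $1/\nu$. The source in Eq.~\eqref{eq:F} then becomes proportional to $\nu B$, with
\begin{equation}
B(\epsilon)=(1-\chi)\frac{\ee^{-\beta_\rc\epsilon}}{H_\rc}+\chi\frac{\ee^{-\beta_\rt\epsilon}}{H_\rt},\qquad H_j=\int\dd\bv\,h\,\ee^{-\beta_j\epsilon}.
\end{equation}
At finite field it has the same form with different constants. Integration by parts gives $G_0(\nu B)=B-eE\,G_0(v_zB')$, and so
\begin{equation}
\lim_{E\to0}K=-e\,\frac{\int\dd\bv\,v_z^2\,\chi(1-\chi)B'/h}{\int\dd\bv\,B}.
\label{eq:K0}
\end{equation}
At $\delta=0$, the $H_j$ have positive limits as $\epsilon_1\to\infty$. We can therefore fix $\epsilon_1$ so that the two values $\ee^{-\beta_j\epsilon_1}/H_j$ differ. Taking $\chi'(\epsilon_1)$ large and of suitable sign makes $B'(\epsilon_1)>0$. The numerator of Eq.~\eqref{eq:K0} then tends to $+\infty$ as $\delta\to0$, while the denominator stays finite.

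Thus, without recombination, \textit{rates with negative mobility exist if and only if $T_\rc\ne T_\rt$}. The cause is a population inversion at weakly scattered energies, as in the transient negative mobility of electrons in xenon \cite{Donko}. Here the two temperatures sustain the inversion indefinitely.

\subsection{Negative differential conductivity at equal temperatures}

Let $T_\rc=T_\rt$, with normalised Maxwellian $M$. Take $\nu_\rc=1$, and let $\nu_\rt$ vanish inside the sphere $\epsilon=\epsilon_1$ and equal $\nu_1$ outside it. The source of $F$ is $M+c\,\nu_\rt M$, where $c=\int_{\rm out}F/\int_{\rm out}M$ is bounded independently of $\nu_1$ and $a$. By Eq.~\eqref{eq:flight}, $F$ is at most a constant times an average of $M(\bv-\mathbf as)$ over times $s$ with tail probability at most $\ee^{-s}$. This gives a bound on $F$ that decays exponentially in $v$ and justifies taking $\nu_1\to\infty$ in its moments.

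Along any subsequence on which $c$ converges, $F\to cM$ outside the sphere, and this part carries no current. Inside, the limit solves $a\,\partial F/\partial v_z+F=M$, with $F=cM$ where trajectories enter. For large $a$, $F$ varies by $O(1/a)$ along each chord, so $W=O(1/a)$. For small $a$,
\begin{equation}
F=M-a\frac{\partial M}{\partial v_z}+(c-1)M(\epsilon_1)\,\ee^{-l/a}+o(a)
\end{equation}
in $L^1$, where $l$ is the distance in velocity space from the entry point. Normalisation forces $c-1=O(a)$, and so $W\sim a\beta m\int_{\rm in}v_z^2M>0$. Both estimates are independent of the subsequence. Hence there are fields $E_1<E_2$ such that $W(E_2)<W(E_1)$ for every sufficiently large $\nu_1$. A high enough step in the trapping rate produces NDC with no temperature difference.

\section{\label{sec:GER}Diffusion: Exact Einstein relations and anisotropy}

With $\mathbf V=\bv-\mathbf W$, the temperatures and heat flux are $\kB T_\parallel=m\av{V_z^2}$, $\kB T_\perp=m\av{V_x^2}$ and $Q=\frac12m\av{V^2V_z}$. We also introduce the mean energies on entering and leaving process $j$, and their difference:
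\begin{equation}
\varepsilon_j^-=\frac{\av{\epsilon\nu_j}}{\av{\nu_j}},\qquad
\varepsilon_j^+=\int\dd\bv\,\epsilon\,\tilde w_j,\qquad q_j=\varepsilon_j^--\varepsilon_j^+.
\end{equation}

\subsection{\label{sec:parallel}Diffusion parallel to the field}

Consider the following derivative with respect to the model parameters:
\begin{equation}
\mathcal D=\sum_j\left(\frac{\partial}{\partial\beta_j}-q_j\frac{\partial}{\partial\eta_j}\right).
\end{equation}
Take an excursion that starts with energy $\epsilon_0$, and whose $i$th collision changes the energy from $\epsilon_i^-$ to $\epsilon_i^+$. Its weight depends on these parameters only through
\begin{equation}
\tilde w_\rt(\epsilon_0)\prod_i(1-\eta_\rc)\,\tilde w_\rc(\epsilon_i^+),
\end{equation}
because the survival factors involve only $\nu$. Since $\partial\ln\tilde w_j/\partial\beta_j=\varepsilon_j^+-\epsilon$, applying $\mathcal D$ multiplies the weight by
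\begin{equation}
\Sigma=\varepsilon_\rt^+-\epsilon_0+\sum_i(\varepsilon_\rc^--\epsilon_i^+).
\end{equation}
Conservation of energy gives $eEz=\epsilon-\epsilon_0+\sum_i(\epsilon_i^--\epsilon_i^+)$, so that
\begin{equation}
\Sigma=eEz-\epsilon+\varepsilon_\rt^+-\sum_i(\epsilon_i^--\varepsilon_\rc^-).
\label{eq:score}
\end{equation}
The motion after a collision is independent of the energy before it. Splitting the excursion at collision $i$ and summing over $i$ therefore gives
\begin{equation}
\Big\{\psi\sum_i(\epsilon_i^--\varepsilon_\rc^-)\Big\}_\lambda
=\{\nu_\rc(\epsilon-\varepsilon_\rc^-)\}_\lambda\,\frac{\int\dd\bv\,\psi\,G_\lambda\tilde w_\rc}{1-P_{\rc\rc}(\lambda)}=0,
\end{equation}
by the definition of $\varepsilon_\rc^-$. The geometric series in Eq.~\eqref{eq:excursion} may be differentiated term by term. At fixed $p=\lambda$ we thus have
\begin{equation}
\mathcal D\{\psi\}_p=\{\psi\,(eEz-\epsilon+\varepsilon_\rt^+)\}_p.
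\label{eq:fixedp}
\end{equation}

It remains to find the change in $\lambda$. With sticking, $P=(1-\eta_\rt)\{\nu_\rt\}_p$, so at fixed $p=\lambda$
\begin{equation}
\mathcal DP=\{\nu_\rt(eEz-\epsilon+\varepsilon_\rt^++q_\rt)\}_\lambda=eE\{\nu_\rt z\}_\lambda.
\end{equation}
For normal transport, differentiating Eq.~\eqref{eq:root} and using $P'=-\{\nu_\rt\theta\}_\lambda$ gives $\mathcal D\lambda=eEU$. For fractional transport, a small parameter change of size $\delta$ either leaves $\lambda$ fixed or, if $P(\lambda)=1$, may move it by $O(\delta^{1/\alpha})$. So $\mathcal D\lambda=0=eEU$ in that case too.

The change in $\lambda$ adds $-eEU\{\psi\theta\}_\lambda$ to Eq.~\eqref{eq:fixedp}. Differentiating the ratio $\av\psi=\{\psi\}_\lambda/\{1\}_\lambda$ now yields
\begin{equation}
eE\,\cov(\psi,z-U\theta)=\cov(\psi,\epsilon)+\mathcal D\av\psi.
\label{eq:master}
\end{equation}
For $\psi=v_z$, the left side is $eED_\parallel$ by Eq.~\eqref{eq:limit}, and $\cov(v_z,\epsilon)=\kB T_\parallel W+Q$. Dividing by $W$, when this is nonzero, gives the exact generalised Einstein relation
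\begin{equation}
\boxed{\;\frac{eD_\parallel}{K}=\kB T_\parallel+\frac QW-\sum_j\left(\kB T_j\frac{\partial\ln|K|}{\partial\ln T_j}+q_j\frac{\partial\ln|K|}{\partial\eta_j}\right).\;}
\label{eq:GER}
\end{equation}
It holds at every field, for all the rates of Sec.~\ref{sec:model}, and for both normal and fractional transport. Its right side refers only to spatially uniform states. The choice $\psi=\epsilon$ similarly gives the energy gradient parameter $\gamma$ of Ref.~\cite{S17} through $-eE\gamma=\mathrm{var}(\epsilon)+\mathcal D\varepsilon$.

As a check, constant rates give $Q=mW^3$, $\av\theta=1/R\nu_\rt$ and $\av z=W\av\theta$, so that $U=W/(1+\nu_\rt R\tau)$. From $K=e/[m(\lambda+\nu)]$ we have $\mathcal D\ln K=-mWU$, and Eq.~\eqref{eq:GER} becomes
\begin{equation}
\frac{eD_\parallel}{K}=\kB T_\parallel+mW^2\frac{\nu_\rt R\tau}{1+\nu_\rt R\tau},
\end{equation}
which is the constant-rate result of Ref.~\cite{S17}.

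Equation~\eqref{eq:GER} should be compared with the traditional relation \cite{Robson}, to which the GER of Ref.~\cite{S17} reduces without traps:
\begin{equation}
\frac{eD_\parallel}{K}\approx\kB T_\parallel\left[1+\left(1+\frac{Q}{2\kB T_\parallel W}\right)\frac{\dd\ln K}{\dd\ln E}\right].
\end{equation}
Some new ingredient is unavoidable. Appendix~\ref{app:nogo} shows that, at any given field and temperature, there are smooth and arbitrarily nearly constant collision rates that share the same $K$, $\dd K/\dd E$, $T_\parallel$, $T_\perp$ and $Q$ but have different $D_\parallel$. \textit{No function of these quantities gives $D_\parallel$ for all rates}, even without traps or recombination.

\subsection{Diffusion perpendicular to the field}

By Eq.~\eqref{eq:limit}, $D_\perp=\av{v_xx}$. Let $s$ be the age of the current flight. Reflecting $v_x$ in that flight preserves the weight of the excursion, so earlier flights do not contribute and $D_\perp=\av{v_x^2s}>0$. In Eq.~\eqref{eq:flight}, a factor $s$ is produced by $-\partial/\partial p$. Now regard the first of Eqs.~\eqref{eq:F} as a family of normalised distributions labelled by $\lambda$ and $\omega_\rc$. These are the only two numbers through which $\phi$, $\nl$ and the $\eta_j$ affect $F$. Since $\int\dd\bv\,v_x^2G_\lambda\sum_j\omega_j\tilde w_j=\kB T_\perp/m\neff$, we obtain
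\begin{equation}
D_\perp=\frac{\kB T_\perp}{m}\left(\frac{\partial\ln(\neff/T_\perp)}{\partial\lambda}\right)_{\omega_\rc}.
\label{eq:perp}
\end{equation}
For constant rates this is the relation $D_\perp/K=\kB T_\perp/e$ of Ref.~\cite{S17}. For the rates of Sec.~\ref{sec:negative}, that relation has the wrong sign.

\subsection{Skewness and higher orders}

For normal transport, the argument extends to every order of the longitudinal density gradient expansion \cite{Kumar}. That expansion defines a solution $f=\ee^{p(k)t-kz}F_k(\bv)$ as a formal power series in $k$, with $p(0)=\lambda$. Its mean velocity is $W+D_\parallel k+S_\parallel k^2+\cdots$, where $S_\parallel$ is the skewness.

Put $\kappa=k/eE$ and $F_k=\ee^{\kappa\epsilon}\tilde F$. In Eq.~\eqref{eq:boltzmann}, the field acting on $\ee^{\kappa\epsilon}$ cancels the gradient term $-kv_zF_k$. What remains is the spatially uniform equation for $\tilde F$, with inverse temperatures $\beta_j+\kappa$ and sticking probabilities given by
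\begin{equation}
1-\eta_j=\frac{Z_j(\beta_j+\kappa)}{Z_j(\beta_j)}\,\frac{\av{\nu_j\ee^{\kappa\epsilon}}_\kappa}{\av{\nu_j}_\kappa}.
\label{eq:eta}
\end{equation}
Here $\av\cdot_\kappa$ averages over that uniform state, which is unique because the root \eqref{eq:root} is simple. At $\kappa=0$ the right side equals one for all $\eta_j$. Equation~\eqref{eq:eta} therefore fixes $\eta_j=-\kappa q_j+O(\kappa^2)$ order by order, and
\begin{equation}
W+D_\parallel k+S_\parallel k^2+\cdots=\frac{\av{v_z\ee^{\kappa\epsilon}}_\kappa}{\av{\ee^{\kappa\epsilon}}_\kappa}.
\label{eq:allorders}
\end{equation}
The first order reproduces Eq.~\eqref{eq:GER}. The second supplies, for the longitudinal component, an Einstein relation for skewness with energy-dependent rates, a problem raised in Ref.~\cite{S18}.

\subsection{Elastic and inelastic scattering}

Equation~\eqref{eq:GER} is not confined to BGK collisions. Add finitely many processes $j$ in which the particle loses a fixed energy $q_j$, with any distribution of scattering angles. These describe elastic ($q_j=0$), inelastic and superelastic scattering without recoil. Each such event adds $q_j$ to both $\Sigma$ and $eEz$, so Eq.~\eqref{eq:score} is unchanged. Equation~\eqref{eq:GER} then holds with one further term $q_j\,\partial\ln|K|/\partial\eta_j$ in the sum for each process.

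To justify this, we require all rates to be bounded and define $P=\{\nu_\rt\}_p$ as before. We take $p_0$ to be the larger of the convergence abscissae of $\{1\}_p$ for the initial and the later excursions. Survival probabilities are monotone, and so are $O(\ee^{p\theta})$ for each $p>p_0$. The number of events up to age $\theta$ is dominated by a Poisson variable. Moments of $\bv$, $\br$ and $\Sigma$ therefore grow at most polynomially in $\theta$, and moments of the weight ratio for a small parameter change $\delta$ are at most $\ee^{C\delta(1+\theta)}$. H\"older's inequality then gives both the decay used in Appendix~\ref{app:limit} and the differentiability used in Sec.~\ref{sec:parallel}.

\section{\label{sec:fractional}Consequences for fractional transport}

\subsection{Threshold for fractional transport}

Let $\phi$ have the heavy tail \eqref{eq:tail}, and suppose that $-\nl>p_0$. If $P(-\nl)>1$, then Eq.~\eqref{eq:root} has a root to the right of $-\nl$ and transport is normal. Otherwise it is fractional, with
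\begin{equation}
R=1/P(-\nl).
\end{equation}
By Appendix~\ref{app:limit}, the number of free particles then decays as $\ee^{\lambda t}t^{\alpha-1}$ if $R=1$, and as $\ee^{\lambda t}t^{-1-\alpha}$ if $R>1$. For constant rates, $P(p)=\nu_\rt/(p+\nu_\rt+\nf)$. This recovers $R=1+(\nf-\nl)/\nu_\rt$ of Ref.~\cite{S17} and shows that it applies precisely when $\nl\le\nf$.

\subsection{Fractional Einstein relations}

Suppose that $T_\rc=T_\rt=T$ and that $\nu_\rc$ is a constant multiple of $\nu_\rt$, possibly zero. The functions $\nu_\rt(\epsilon)$ and $\nf(\epsilon)$ remain arbitrary. Then $F\propto G_\lambda\tilde w_\rt$ depends on the $\eta_j$ only through $\lambda$, whose derivatives vanish for fractional transport. Equation~\eqref{eq:GER} reduces to
\begin{equation}
\frac{eD_\parallel}{K}=\kB T_\parallel+\frac QW-\kB T\frac{\partial\ln|K|}{\partial\ln T}.
\label{eq:fractional}
\end{equation}
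If, further, $\nl=0$ and all free particle rates are proportional to $v^\ell$ with $\ell\ge0$, rescaling the velocity shows that $W=T^{1/2}g(ET^{-(\ell+1)/2})$ for some function $g$. The temperature derivative can then be exchanged for a field derivative:
\begin{equation}
\frac{eD_\parallel}{K}=\kB T_\parallel+\frac QW+\frac{\kB T}{2}\left[\ell+(\ell+1)\frac{\dd\ln|K|}{\dd\ln E}\right].
\label{eq:power}
\end{equation}
This exact result replaces the fractional GER of Ref.~\cite{S17}, which here reads
\begin{equation}
\frac{eD_\parallel}{K}\approx m\av{v_z^2}\left(1+\frac{\dd\ln K}{\dd\ln E}\right)+\frac{Q}{2W}\frac{\dd\ln K}{\dd\ln E}.
\label{eq:oldfractional}
\end{equation}

The two can be compared in closed form as $T\to0$. In this limit $F\propto\exp[-(v_z/v_*)^{\ell+1}]$ on the positive $v_z$ axis, with $v_*\propto E^{1/(\ell+1)}$, as in Ref.~\cite{Takeishi}. Thus $\dd\ln K/\dd\ln E=-\ell/(\ell+1)$. For a constant cross-section, $\ell=1$, we have $mW^2=4\varepsilon/\pi$ and $Q/W=(4/\pi-1)\varepsilon$. The exact value is then $eD_\parallel/K=\varepsilon$, whereas Eq.~\eqref{eq:oldfractional} gives $(\frac54-\frac1\pi)\varepsilon\approx0.93\,\varepsilon$. As $\ell\to\infty$, $F$ becomes uniform on $[0,v_*]$. In units of $mv_*^2$, the exact value tends to $1/12$ while Eq.~\eqref{eq:oldfractional} tends to zero. Momentum transfer theory is thus accurate for a constant cross-section in this limit, but for steep rates it underestimates $D_\parallel$ by an arbitrarily large factor, even when supplied with exact moments.

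\section{\label{sec:conclusion}Conclusion}

We have solved the energy-dependent model of transport via localised and delocalised states at long times, obtaining the mobility and mean energy \eqref{eq:K} and the exact Einstein relations \eqref{eq:GER} and \eqref{eq:perp}. The longitudinal relation extends to all orders in the density gradient, Eq.~\eqref{eq:allorders}, and to recoil-free elastic and inelastic scattering. For fractional transport with a common re-emission distribution it simplifies to Eqs.~\eqref{eq:fractional} and \eqref{eq:power}. No relation of the traditional form is exact for all rates. We also found that traps can cause NDC at a single temperature, and negative mobility at any two distinct temperatures.

These results concern flux coefficients in the two regimes of Sec.~\ref{sec:solution}. We have not treated cases outside them, such as power-law trapping times with $\alpha\ge1$ in the absence of recombination. In a real material the rates may themselves vary with temperature, and this variation must be separated out before Eq.~\eqref{eq:GER} is applied to measured mobilities. Extensions to collisions with recoil and to magnetic fields are natural next steps.

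\appendix

\section{\label{app:limit}Proof of the long-time limit}

Let $N_Y(p)$ be the Laplace transform of $\int\dd\br\,\dd\bv\,Yf$. A superscript ``in'' marks the initial excursion, for which $\br$ includes the initial position. Summing over the last detrapping event gives
\begin{equation}
N_\psi=\{\psi\}_p^{\rm in}+b\{\psi\}_p,\qquad
N_{\br\psi}=\{\br\psi\}_p^{\rm in}+b\{\br\psi\}_p+\mathbf b_1\{\psi\}_p,
\label{eq:renewal}
\end{equation}
where $b=\Phi N_{\nu_\rt}$ and $\mathbf b_1=\Phi N_{\br\nu_\rt}$. Setting $\psi=\nu_\rt$, we find
\begin{equation}
b=\frac{\Phi\{\nu_\rt\}_p^{\rm in}}{1-\Phi P},\qquad
\mathbf b_1=\Phi\,\frac{\{\br\nu_\rt\}_p^{\rm in}+b\{\br\nu_\rt\}_p}{1-\Phi P}.
\end{equation}

Each brace is the transform of a function that is $O(\ee^{p\theta})$ for every $p>p_0$. Indeed, after weighting by $\ee^{-p\theta}$, each completed flight contributes a finite measure, the current flight contributes a bounded function, and the sum of their convolutions converges because $P_{\rc\rc}(p)<1$. The braces are therefore analytic for $\mathrm{Re}\,p>p_0$, square integrable on vertical lines, and small for large $|\mathrm{Im}\,p|$. The first terms in Eq.~\eqref{eq:renewal} are exponentially smaller than $\ee^{\lambda t}$. Every other term contains at least two braces, so its inversion integral converges absolutely.

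Put $\zeta=p-\lambda$. Since $P$ is the transform of a density, $|\Phi P|<1$ when $\mathrm{Re}\,\zeta\ge0$ and $\zeta\ne0$. The expansions below exclude other zeros of $1-\Phi P$ near $\zeta=0$, and the decay of $P$ excludes them at large $|\mathrm{Im}\,\zeta|$. By compactness, for small $\delta$ we may move the contour to the half-lines $\mathrm{Re}\,\zeta=-\delta$, $|\mathrm{Im}\,\zeta|\ge\delta$, joined by the rays $\arg\zeta=\pm3\pi/4$ and an arc of radius $1/t$ to the right of the origin. The half-lines, and terms analytic at $\zeta=0$, give exponentially small corrections. On the remaining contour, rescaling $\zeta$ by $1/t$ and using Hankel's integral gives the standard transfer rule (cf.\ Ref.~\cite{Flajolet})
\begin{equation}
\zeta^{-\sigma}[C+o(1)]\;\longmapsto\;\ee^{\lambda t}t^{\sigma-1}\left[\frac{C}{\Gamma(\sigma)}+o(1)\right].
\end{equation}
It suffices to prove Eq.~\eqref{eq:limit} when $\av\psi=0$, in which case $\{\psi\}_p=-\zeta\{\theta\psi\}_\lambda+O(\zeta^2)$.

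\textit{Case $\Phi(\lambda)P(\lambda)=1$.} Here $1-\Phi P\sim\Phi(\lambda)A\zeta^\alpha$. For normal transport, $\alpha=1$ and $A=\{\nu_\rt(\theta+\tau)\}_\lambda$. For fractional transport, $A=\tau_0^\alpha$. Thus
\begin{equation}
b\sim b_0\zeta^{-\alpha},\qquad \mathbf b_1=\zeta^{-2\alpha}\left[b_0\{\br\nu_\rt\}_\lambda/A+o(1)\right],\qquad b_0>0.
\end{equation}
The free particle number is asymptotic to $b_0\{1\}_\lambda\ee^{\lambda t}t^{\alpha-1}/\Gamma(\alpha)$, and $\overline\br=O(t^\alpha)$. Also $\overline\psi=O(1/t)$, which improves to $o(1/t)$ when $\alpha=1$ because $1/\Gamma(0)=0$. Hence $\overline\br\;\overline\psi\to0$. Finally,
\begin{equation}
N_{\br\psi}=b_0\zeta^{-\alpha}\left[\{\br\psi\}_\lambda-\zeta^{1-\alpha}\frac{\{\br\nu_\rt\}_\lambda}{A}\{\theta\psi\}_\lambda+o(1)\right].
\end{equation}
The second term survives only when $\alpha=1$, which gives Eqs.~\eqref{eq:limit} and \eqref{eq:U}.

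\textit{Fractional case with $P(\lambda)<1$.} Up to functions analytic at $\zeta=0$, we now have $b\sim-b_0\zeta^\alpha$ with $b_0>0$, and $\mathbf b_1=O(\zeta^\alpha)$. The free particle number is asymptotic to $b_0\{1\}_\lambda\ee^{\lambda t}t^{-1-\alpha}/|\Gamma(-\alpha)|$, while $\overline\br=O(1)$ and $\overline\psi=O(1/t)$. The singular part of $N_{\br\psi}$ is $-b_0\zeta^\alpha[\{\br\psi\}_\lambda+o(1)]$. This gives Eq.~\eqref{eq:limit} with $U=0$.

\section{\label{app:nogo}No exact relation of the traditional form}

Consider a trap-free BGK gas without recombination, with collision operator $\mathcal C$. Use units with $m=\kB T=1$, let $\nu=1+\delta\nu(v)$, and write $u=v_z$. By Eq.~\eqref{eq:limit}, $D_\parallel=\int\dd\bv\,uF_1$, where
\begin{equation}
(a\partial_u-\mathcal C)F=0,\qquad(a\partial_u-\mathcal C)F_1=(u-W)F,\qquad\int\dd\bv\,F_1=0.
\end{equation}
At $\delta\nu=0$, put $L=1+a\partial_u$ and $d=M-F$. Then $W=a$, $LF=M$, $Ld=-auM$ and $LF_1=(u-a)F$. Since $L$ is injective on integrable functions, applying it to both sides verifies that
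\begin{equation}
a\,\partial_aF=\left(\frac ua-1\right)F+\frac d{a^2},\qquad
2aF_1=(u^2-2au-1)F+\frac{uM}{a}-\left(2-\frac1{a^2}\right)d.
\label{eq:explicit}
\end{equation}

Write the first variation of a quantity $X$ as $\int\dd\bv\,\delta\nu\,\mathcal K[X]$. We have $\delta\mathcal C=-(1-\Pi)\delta\nu(1-\Pi)$, where $\Pi g=M\int\dd\bv\,g$. For polynomial $\psi$ it follows that
\begin{equation}
\mathcal K[\av\psi]=\Big(h-\int\dd\bv\,hM\Big)d,\quad h=\sum_{n\ge0}(a\partial_u)^n\psi,\qquad
\mathcal K[D_\parallel]=-uF_1+(u^2-1)d.
\end{equation}
The moments $\av u$, $\av{u^2}$, $\av{v^2}$ and $\av{v^2u}$ determine $K$, $T_\parallel$, $T_\perp$ and $Q$. Their kernels span $d\cdot\mathrm{span}\{u,\,u^2-1,\,v^2-3,\,v^2u\}$. Odd powers of $u$ multiplying $M$ may be dropped, because $\delta\nu$ is isotropic. Modulo such terms and this span, Eq.~\eqref{eq:explicit} gives
\begin{equation}
a^2\mathcal K[\partial_aW]\equiv d-u^2M,\qquad
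2a\,\mathcal K[D_\parallel]\equiv\left(u^3-\frac1a\right)d+\left(2a-\frac1a\right)(u^2M-d).
\end{equation}

Let $y(u)=d/M$. A linear relation among the six variations would mean that, for every speed $v$,
\begin{equation}
\int_{-v}^v\dd u\,\left[y(u)J(u,v)+\mu u^2\right]=0,
\label{eq:relation}
\end{equation}
where
\begin{equation}
J=A_1(u^3-1/a)+A_2v^2u+A_3(u^2-1)+A_4(v^2-3)+A_5u-\mu
\end{equation}
and the constants $A_1,\dots,A_5,\mu$ are not all zero. From $ay'=(au-1)y-au$, integration by parts shows that $J_0=(v^2-u^2)(au-1)-2au$ satisfies $\int_{-v}^v\dd u\,yJ_0=0$. We may therefore replace $J$ by $J-A_2J_0/a=g(u)+\sigma v^2$, where $g$ is a polynomial and $\sigma$ is a constant.

The function $y=1-\int_0^\infty\dd s\,\exp(-s+aus-a^2s^2/2)$ is bounded for $u<0$, and equals $-a^{-1}\sqrt{2\pi}\exp[(u-1/a)^2/2]+O(1)$ as $u\to\infty$. Hence $y(v)^{-1}\int_{-v}^v\dd u\,y=(v-1/a)^{-1}+O(v^{-3})$. Differentiating Eq.~\eqref{eq:relation} with respect to $v$ and dividing by $y(v)$ gives
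\begin{equation}
g(v)+\sigma v^2+2\sigma\left(1+\frac1{av}\right)=O(v^{-2}).
\end{equation}
The $1/v$ term forces $\sigma=0$. Then $g=0$, and Eq.~\eqref{eq:relation} gives $\mu=0$. So $J=A_2J_0/a$, which requires $A_1=-A_2$ and $A_3=-A_4=A_2/a$. The constant term of $J$ is then $3A_2/a$, while that of $J_0$ is zero. Thus $A_2=0$ and all the constants vanish.

The variations of the four moments, of $\partial_aW$ and of $D_\parallel$ are therefore linearly independent. We can choose six smooth, compactly supported perturbations $\delta\nu$ on which their Jacobian is nonsingular. By Eq.~\eqref{eq:flight}, all six quantities depend smoothly on the amplitudes of these perturbations. The inverse function theorem then gives a curve of positive rates through $\nu=1$ along which $D_\parallel$ varies and the other five quantities stay fixed.

\end{document}
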